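# The uniform estimate for complex Hessian and quotient equations by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Sun's uniform estimate for complex Hessian and Hessian quotient equations on closed Hermitian manifolds. For a solution normalized by $\sup u=0$ and suitable constants $A,\eta$, we show that
$$-A^{-1}\log(1-u(y))-u(x)-\eta\, d(x,y)$$
attains its maximum on the diagonal. The estimate follows at once. The proof uses no integral estimate, no Alexandrov–Bakelman–Pucci inequality and no auxiliary equation, and it never differentiates the equation.

## 1. Introduction

Let $(M,\omega)$ be a closed connected Hermitian manifold of complex dimension $n\ge2$. Let $d$ and $D$ be the distance and diameter of the metric $g(X,Y)=\omega(X,JY)$. We norm $(1,0)$-covectors by
$$|\xi|^2\omega^n=n\,i\xi\wedge\bar\xi\wedge\omega^{n-1},$$
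so that $|dv|^2=2|\partial v|^2$ for real functions $v$.

For a real $(1,1)$-form $\chi$, write $\chi_u=\chi+i\partial\bar\partial u$. The cone $\Gamma_k$ consists of the real $(1,1)$-forms $\theta$ with $\theta^j\wedge\omega^{n-j}>0$ for $1\le j\le k$. Given $0\le l<k\le n$ and a function $f>0$, consider
$$\chi_u^k\wedge\omega^{n-k}=f\,\chi_u^l\wedge\omega^{n-l},\qquad \chi_u\in\Gamma_k. \tag{1}$$
This is the Hessian equation if $l=0$ and the quotient equation if $l\ge1$. Put
$$T(\theta)=k\,\theta^{k-1}\wedge\omega^{n-k}-l f\,\theta^{l-1}\wedge\omega^{n-l},$$
omitting the second term if $l=0$. The *cone condition* asks for a function $\underline u\in C^2(M)$ such that $\chi'=\chi_{\underline u}$ satisfies
$$\chi'\in\Gamma_k,\qquad T(\chi')>0. \tag{2}$$
If $l=0$, it holds with $\underline u=0$ whenever $\chi\in\Gamma_k$.

**Theorem 1.** *Let $\chi$ and $f>0$ be continuous and satisfy the cone condition. Then every $C^2$ solution of (1) satisfies*
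$$\operatorname{osc}_M u\le C(M,\omega,\chi,f).$$
*More precisely, choose $\delta>0$ with $\chi'-\delta\omega\in\Gamma_k$ and $T(\chi')\ge\delta\omega^{n-1}$. Then $\operatorname{osc}_M(u-\underline u)$ is bounded in terms of $(M,\omega)$, $\delta$, $\sup|\chi'|$ and $\sup f$.*

For smooth data, the first assertion is the main theorem of Sun [16, Theorem 1.1]. The case $(k,l)=(n,0)$ is the uniform estimate of Yau [20] and Tosatti–Weinkove [18].

### Previous proofs

Sun integrates by parts, controls the torsion terms with an inequality of Zhang [21], and concludes by Moser iteration and the argument of [18]. Zhang independently treated the Hessian equation with $\chi=\omega$.

The simplest earlier proof of the whole theorem that I know is due to Székelyhidi [17, §3], following Błocki [3]. It covers a larger class of equations, and it already needs no derivatives of $f$. After the cone condition is translated into a subsolution condition, it combines three ingredients:

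1. an integral bound for $u$, obtained from Gauduchon's theorem and a Green function, or from the weak Harnack inequality along a chain of balls;
2. a refined Alexandrov–Bakelman–Pucci inequality;
3. a comparison of the real and complex Hessian determinants on the contact set.

Another proof, by Guo and Phong, uses an integral bound together with the solution of an auxiliary Monge–Ampère equation; see [10] for the method and [11, §2.2] for the version with subsolutions. Recent work continues to obtain the uniform estimate by these two methods [8, Proposition 3.3], [11]. For Hessian equations, estimates that allow unbounded $f$ are also known [10, 13].

### What is new

The contribution of this paper is the proof. It dispenses with all three ingredients above. Apart from the standard algebra of $\Gamma_k$, it uses only shortest paths, the Chern connection, and the derivative tests of one-variable calculus. To my knowledge, Theorem 1 has not been proved in this way before.

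The idea is as follows. The cone condition says that adding a large positive rank-one form to $\chi'$ makes the left side of (1) exceed the right side (§2). The complex Hessian of $v=-A^{-1}\log(1-u)$ contains such a form wherever $dv$ is not too small. At an off-diagonal maximum of $v(y)-u(x)-\eta d(x,y)$, the distance term forces $|dv(y)|\ge\eta$, and the Hessian of $u$ at $x$ almost dominates that of $v$ at $y$ (§3). This contradicts the equation (§4).

The resulting constant is explicit but exponentially large. I do not claim to recover the estimates for unbounded $f$, which are not part of Sun's theorem.

### Sources of the ideas

Doubling the variables is a standard device for viscosity solutions [7, 12]. On manifolds it is combined with parallel transport and variations of length in [1, 2]. Replacing the distance by a smooth upper barrier goes back to Calabi [5]. Ley and Nguyen [14] use doubling to bound the oscillation of solutions of viscous Hamilton–Jacobi equations on the torus. The transform $-\log(1-u)$ is familiar from pluripotential theory.

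For complex Hessian equations, Chu and Liu [6], building on work of Cheng and Xu, use sup-convolutions and unitary identifications of tangent spaces to estimate the modulus of continuity. Their argument takes the uniform estimate as an input.

## 2. The cone condition

We use two classical pointwise facts; see [4, 9, 15, 19]. They express the ellipticity and concavity of (1).

* $\Gamma_k$ is an open convex cone whose closure contains all nonnegative forms. If $\theta\in\Gamma_k$, then $\theta^{k-1}\wedge\omega^{n-k}>0$.
* If $Q(\theta)=(\theta^k\wedge\omega^{n-k})/(\theta^l\wedge\omega^{n-l})$, then $Q^{1/(k-l)}$ is concave on $\Gamma_k$.

A positive concave function on $[0,\infty)$ is nondecreasing. Applying this along the ray $\theta+s\mu$ gives
$$Q(\theta+\mu)\ge Q(\theta)\qquad\text{for }\theta\in\Gamma_k,\ \mu\in\overline{\Gamma}_k. \tag{3}$$

Replacing $\chi$ by $\chi'$ and $u$ by $u-\underline u$, we may assume that $\chi$ itself satisfies (2). The next lemma contains all that we need from the equation.

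**Lemma 2.** *Let $\mathcal K=\overline\Gamma_k$. There are $b,\varepsilon,R>0$, depending only on $n$, $\delta$, $\sup|\chi|$ and $\sup f$, such that every solution of (1) satisfies, at every point,*
$$i\partial\bar\partial u+b\,\omega\in\mathcal K, \tag{a}$$
$$i\partial\bar\partial u+\varepsilon\omega-i\xi\wedge\bar\xi\notin\mathcal K\quad\text{for all $(1,0)$-covectors $\xi$ with }|\xi|^2\ge R. \tag{b}$$

*Proof.* For (a), choose $b$ with $\chi\le b\omega$.

For (b), choose $\varepsilon\in(0,\delta]$ so small that $\theta=\chi-\varepsilon\omega$ satisfies $T(\theta)\ge\frac\delta2\omega^{n-1}$. Both $\theta$ and $B=\theta+i\xi\wedge\bar\xi$ lie in $\Gamma_k$. Since $(i\xi\wedge\bar\xi)^2=0$,
$$
\begin{aligned}
B^k\wedge\omega^{n-k}-fB^l\wedge\omega^{n-l}
&=\theta^k\wedge\omega^{n-k}-f\theta^l\wedge\omega^{n-l}+i\xi\wedge\bar\xi\wedge T(\theta)\\
&\ge\Big(-C_1+\frac{\delta}{2n}|\xi|^2\Big)\omega^n,
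\end{aligned}
$$
where $C_1>0$ depends only on the listed data. Fix $R>2nC_1/\delta$. If $|\xi|^2\ge R$, then $Q(B)>f=Q(\chi_u)$. By (3), $\chi_u-B\notin\overline\Gamma_k$, which is (b). ∎

## 3. The second derivative test at two points

**Lemma 3.** *There is a constant $C_0=C_0(M,\omega)>0$ with the following property. Let $u,v\in C^2(M)$ and $\eta>0$. Suppose that $v(y)-u(x)-\eta\,d(x,y)$ attains its maximum over $M\times M$ at a pair $(x,y)$ with $x\ne y$. Then $|dv(y)|\ge\eta$, and there is a complex linear isometry $P:T_xM\to T_yM$ such that*
$$P^*\big(i\partial\bar\partial v(y)\big)\le i\partial\bar\partial u(x)+C_0\eta\,\omega. \tag{4}$$

*Proof.* Let $\gamma:[0,a]\to M$ be a unit-speed shortest path from $x$ to $y$, so $0<a\le D$. The function $v(\gamma(s))-\eta s$ is largest at $s=a$. Hence $|dv(y)|\ge\eta$.

From now on, parallel transport and $\exp$ refer to the Chern connection. This connection preserves $g$ and $J$, so parallel transport $P$ along $\gamma$ is a complex linear isometry. Extend a unit vector $X\in T_xM$ to a parallel field $X(s)$ along $\gamma$. Let $L(t)$ be the length of the curve
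$$s\mapsto\exp_{\gamma(s)}\big(tX(s)\big),\qquad 0\le s\le a.$$

Because $X(s)$ is parallel, its velocity as a curve in $TM$ is the horizontal lift of $\gamma'(s)$. The speed of the displayed curve therefore has the form $\sigma(t,\gamma'(s),X(s))$, where $\sigma^2$ is a smooth function determined by $(M,\omega)$. The last two arguments range over the compact manifold of pairs of unit vectors with a common base point, and $\sigma=1$ at $t=0$. So for uniformly small $|t|$, the function $\sigma$ is smooth and $|\partial_t^2\sigma|\le C_2$, with $C_2=C_2(M,\omega)>0$. Consequently $L''(0)\le C_0:=C_2D$.

We have $L(t)\ge d(\exp_x tX,\exp_y tPX)$, with equality at $t=0$. Hence
$$t\mapsto v(\exp_y tPX)-u(\exp_x tX)-\eta L(t)$$
has a maximum at $t=0$. Writing $H_w(X)=\frac{d^2}{dt^2}\big|_{t=0}w(\exp tX)$, we obtain
$$H_v(PX)\le H_u(X)+C_0\eta. \tag{5}$$

In holomorphic coordinates the Chern connection form has type $(1,0)$, so its geodesics satisfy $\ddot z^r=-c^r_{pq}\dot z^p\dot z^q$, where the $c^r_{pq}$ are the Christoffel symbols. With $X^p=dz^p(X)$, the chain rule gives
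$$H_w(X)=2w_{p\bar q}X^p\overline{X^q}+2\operatorname{Re}\big[(w_{pq}-c^r_{pq}w_r)X^pX^q\big].$$
Replacing $X$ by $JX$ preserves the first term and changes the sign of the second. Thus
$$H_w(X)+H_w(JX)=2\,(i\partial\bar\partial w)(X,JX).$$
Averaging (5) over $X$ and $JX$ gives (4). ∎

## 4. The estimate

Let $\mathcal K$ be any set of Hermitian $n\times n$ matrices that is preserved by unitary conjugation, by multiplication by positive numbers, and by adding nonnegative matrices. We say that a real $(1,1)$-form lies in $\mathcal K$ if its matrix in a unitary frame does. The cone $\overline\Gamma_k$ is an example. Theorem 1 therefore follows from Lemma 2 and the next proposition.

**Proposition 4.** *Suppose that $u\in C^2(M)$ satisfies (a) and (b) at every point, for some $b,\varepsilon,R>0$. Put*
$$\eta=\frac{\varepsilon}{2C_0},\qquad A=\max\Big\{1,\ \frac{2b}{\varepsilon},\ \frac{2R}{\eta^2}\Big\}.$$
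*Then $\operatorname{osc}_M u\le e^{A\eta D}-1$.*

*Proof.* Normalize $\sup u=0$, and set
$$v=h(u),\qquad h(s)=-\frac1A\log(1-s).$$
For $s\le0$ we have $0<h'\le1/A$ and $h''=A(h')^2$. By (a) and the inequality $bh'\le\varepsilon/2$,
$$
i\partial\bar\partial v+\frac\varepsilon2\omega-A\,i\partial v\wedge\bar\partial v
=h'(u)\big(i\partial\bar\partial u+b\omega\big)+\Big(\frac\varepsilon2-bh'(u)\Big)\omega\ \in\ \mathcal K. \tag{6}
$$

Let $(x,y)$ be a maximum point on $M\times M$ of
$$\Psi(x,y)=v(y)-u(x)-\eta\,d(x,y).$$
Suppose that $x\neq y$, and take $P$ from Lemma 3. Pull back (6) from $y$ to $x$ by $P$, and add the form
$$i\partial\bar\partial u(x)+\frac\varepsilon2\omega-P^*\big(i\partial\bar\partial v(y)\big),$$
which is nonnegative by (4). The result is
$$i\partial\bar\partial u(x)+\varepsilon\omega-i\xi\wedge\bar\xi\in\mathcal K,\qquad \xi=\sqrt A\,P^*\big(\partial v(y)\big).$$
But $|\xi|^2=\frac A2|dv(y)|^2\ge\frac A2\eta^2\ge R$, which contradicts (b).

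Hence $x=y$, and in particular $x$ maximizes $h(u)-u$. Since $A\ge1$, the function $h(s)-s$ is strictly decreasing on $(-\infty,0]$. So $u(x)=\min u=-\operatorname{osc}_Mu$.

Choose $y_0$ with $u(y_0)=0$, so that $v(y_0)=0$. The inequality $\Psi(x,x)\ge\Psi(x,y_0)$ gives $v(x)\ge-\eta D$, that is,
$$\log(1+\operatorname{osc}_M u)\le A\eta D. \qquad ∎$$

This completes the proof of Theorem 1.

## 5. General concave equations

This section is not needed for Theorem 1. It shows that Proposition 4 also gives the uniform estimate of [17, §3], so the simpler argument covers the same class of equations.

The setting of [17] is the equation $\phi(\lambda(\chi_u))=\psi$ with $\lambda(\chi_u)\in\Gamma$. Here $\lambda$ denotes the ordered eigenvalues with respect to $\omega$, and $\Gamma\subsetneq\mathbb R^n$ is an open symmetric convex cone containing the positive orthant. The function $\phi$ is smooth, symmetric and concave on $\Gamma$, has positive partial derivatives, and satisfies
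$$\sup_{\partial\Gamma}\phi<\inf_M\psi,\qquad \lim_{t\to\infty}\phi(t\lambda)=\sup_\Gamma\phi\quad(\lambda\in\Gamma).$$
Boundary values of $\phi$ are understood as upper limits.

After the subsolution is absorbed into $\chi$, the $\mathcal C$-subsolution hypothesis takes the following uniform form in [17, §3]. There are $\delta,\rho>0$ such that, for all $x\in M$ and $\lambda\in\Gamma$,
$$\phi(\lambda)=\psi(x)\ \text{ and }\ \lambda_p>\lambda_p(\chi(x))-\delta\ \text{ for all }p\quad\Longrightarrow\quad|\lambda|<\rho. \tag{7}$$

**Corollary 5** (Székelyhidi). *Under these hypotheses, the oscillation of a $C^2$ solution is bounded in terms of $(M,\omega)$, $\sup|\chi|$, $\delta$ and $\rho$.*

*Proof.* Let $\mathcal K$ consist of the forms with eigenvalues in $\overline\Gamma$. Condition (a) holds as before, so it suffices to check (b).

Fix $x$. Let $G$ be the set of forms at $x$ whose eigenvalues lie in $\Gamma$ and satisfy $\phi>\psi(x)$. This set is open and convex, and $\phi=\psi(x)$ on its boundary. It contains all large multiples of each form with eigenvalues in $\Gamma$. Such forms are therefore recession directions of $G$, and since $G$ is open, $G+\mathcal K\subset G$.

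Put $\varepsilon=\delta/2$ and $B=\chi-\varepsilon\omega+i\xi\wedge\bar\xi$. Choose $R$, independent of $x$, so that $\operatorname{tr}_\omega B\ge\sqrt n\,\rho$ whenever $|\xi|^2\ge R$. For such $\xi$, the ray $B+s\omega$, $s\ge0$, misses $\partial G$, by (7) and the monotonicity of eigenvalues. It lies in $G$ for large $s$, so $B\in G$. Since $\chi_u\notin G$, we get $\chi_u-B\notin\mathcal K$, which is (b). ∎
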